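\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\Sp{\mathbb{S}}
\def\M{\mathcal{M}} \def\E{\mathcal{E}} \def\NN{\mathcal{N}}
\def\T{\mathcal{T}} \def\U{\mathcal{U}} \def\PP{\mathbf{P}}
\def\Fish{\mathsf{Fish}} \def\Ssh{\mathsf{Ssh}}
\def\SW{\mathsf{SW}} \def\SF{\mathsf{SFish}} \def\SSsh{\mathsf{SSsh}}
\def\x{\times} \def\but{\setminus} \def\eps{\varepsilon} \def\phi{\varphi}
\renewcommand{\:}{\colon}
\DeclareMathOperator*{\colim}{colim}
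\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Map excision, stable fine shape and Alexander duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov showed that for (co)homology theories on metrizable spaces the map excision
axiom is equivalent to fine shape invariance. We determine exactly how much invariance
the axiom provides. A map between arbitrary metrizable spaces induces isomorphisms in all
theories with map excision if and only if the suspension of its mapping cone has trivial
fine shape, and if and only if its double suspension is a fine shape equivalence.

For theories on finite-dimensional separable metrizable spaces, map excision turns out
to be equivalent to Alexander duality for arbitrary subsets of spheres. This comes from
a Spanier--Whitehead duality in stable fine shape.

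We also prove that fine shape and strong shape of coronated ANRs agree after
stabilization, as conjectured by Melikhov. Before stabilization they differ even for
locally connected coronated ANRs, which answers his question.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it theory} we mean a homology or cohomology theory on closed pairs that satisfies
the Eilenberg--Steenrod axioms other than the dimension axiom. No additivity or continuity
is assumed. A theory satisfies {\it map excision} if it inverts (that is, sends to
isomorphisms) all closed maps $(X,A)\to(Y,B)$ that take $X\but A$ homeomorphically onto
$Y\but B$. This axiom, used by Milnor \cite{Mi} to characterize Steenrod homology, holds
for \v Cech cohomology and Steenrod--Sitnikov homology and fails for the singular theories.
Its homotopical meaning was found by Mrozik \cite{Mr} for compacta and by Melikhov in general.

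\begin{theorem}[{\cite[Theorems 3.16 and 3.19]{M1}}]\label{melikhov}
For a theory on metrizable spaces, map excision is equivalent to fine shape invariance.
\end{theorem}

Two later results are close to our subject. Zemlyanoy \cite{Ze} identified the fine shape
category $\Fish$ with a category of fractions of the homotopy category. Melikhov \cite{M2}
showed that on coronated polyhedra, map excision together with additivity for metric wedges
makes a homology theory strong shape invariant.

Theorem \ref{melikhov} gives a class of maps that all theories with map excision invert,
but this class is not the largest one. In this paper we find the largest one, and describe
the universal theory with map excision.

Throughout, cones $CX$, unreduced suspensions $SX$, joins, mapping cylinders and mapping
cones $C(f)$ of metrizable spaces carry the coarse (metrizable) topology. This does not
affect their homotopy types. Spheres are denoted by $\Sp^n$.

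\subsection{The exact extent of invariance}

\begin{maintheorem}\label{mainA}
For a map $f\:X\to Y$ between metrizable spaces the following are equivalent:
\begin{enumerate}
\item every homology theory with map excision inverts $f$;
\item every cohomology theory with map excision inverts $f$;
\item $SC(f)$ has the fine shape of a point;
\item $S^2f$ is a fine shape equivalence;
\item $S^kf$ is a fine shape equivalence for some $k$.
\end{enumerate}
If $X$ and $Y$ are finite-dimensional, they are also equivalent to
\begin{enumerate}
\item[(6)] $Sf$ is a fine shape equivalence.
\end{enumerate}
\end{maintheorem}

Applying this to fine shape equivalences and to inclusions of a point, we get
the following sharp form of Theorem \ref{melikhov}.

\begin{corollary}
A theory on metrizable spaces satisfies map excision if and only if its reduced groups
vanish on every space whose suspension has trivial fine shape. No other space is acyclic
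for all such theories.
\end{corollary}

The suspension cannot be omitted in (3) or (6), as is shown by the inclusion of a point in
a non-contractible acyclic polyhedron. One case remains undecided.

\begin{problem}
Does (5) imply (6) for infinite-dimensional metrizable spaces?
\end{problem}

The Whitehead theorem fails in infinite-dimensional shape theory, so it cannot be used to
deduce (3) from (5). We use instead a nilpotence result in ordinary homotopy theory that
involves no bounds on dimension. If four composable maps of connected complexes have
null-homotopic double suspensions, then their composite has null-homotopic suspension
(Proposition \ref{four}).

The theories that detect (5) come from the {\it stable fine shape category} $\SF$, in which
\[\SF(X,Y)=\colim_k\Fish(S^kX,S^kY).\]

\begin{maintheorem}\label{mainB}
$\SF$ is a Verdier quotient of the Spanier--Whitehead category of metrizable spaces.
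Theories with map excision are precisely the (co)homological functors on $\SF$.
\end{maintheorem}

This is a fairly formal consequence of Theorem \ref{melikhov} and \cite{Ze}
(see \S\ref{universal}), but it is the framework for the other results.

\subsection{Alexander duality}

Let $\E$ be the class of finite-dimensional separable metrizable spaces, that is, of subsets
of Euclidean spaces. A homology theory $h_*$ and a cohomology theory $h^*$ on $\E$ are
{\it Alexander dual} if for all $n$ and all subsets $X\subset\Sp^n$ there are isomorphisms
\[\tilde h_i(X)\simeq\tilde h^{n-i-1}(\Sp^n\but X),\]
natural with respect to inclusions of subsets of $\Sp^n$.

\begin{maintheorem}\label{mainC}
For a theory $h$ on $\E$ the following are equivalent:
\begin{enumerate}
\item $h$ satisfies map excision;
\item $h$ is fine shape invariant;
\item $h$ inverts every map $f$ such that $f\x\id_W$ induces isomorphisms in integral
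\v Cech cohomology for all $W\in\E$;
\item $h$ has an Alexander dual.
\end{enumerate}
The maps in (3) are precisely the maps in $\E$ that satisfy the conditions of Theorem \ref{mainA}.
\end{maintheorem}

The dual theory in (4) is not assumed to satisfy map excision. In (3) the restriction on
dimension is necessary, since an infinite-dimensional compactum can be acyclic in \v Cech
cohomology but not in K-theory \cite{Ta}.

Theorem \ref{mainC} rests on a computation of stable fine shape morphisms in terms of
ordinary stable homotopy classes, which we denote by $\SW(-,-)$.

\begin{maintheorem}\label{mainD}
For every $Y\subset\Sp^n$ and every metrizable $X$ there is a natural isomorphism
\[\SF(X,Y)\simeq\SW\big(X*(\Sp^n\but Y),\,\Sp^n\big).\]
The assignment $DY=\Sigma^{1-n}(\Sp^n\but Y)$ extends to a contravariant self-equivalence
of the full subcategory of $\SF$ on the shifts of spaces in $\E$, and $DD\simeq\id$.
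\end{maintheorem}

Such a duality was found by Spanier and Whitehead for compact polyhedra \cite{SW}, and by
Lima for compact and open sets \cite{Li}. For arbitrary subsets, Sitnikov proved duality in
ordinary (co)homology \cite{Si}. The closest predecessor of Theorem \ref{mainD} is Bauer's
S-duality for arbitrary subsets in his compact-open strong shape category \cite{Ba}.
What is new here is that duality holds in the universal category, and hence for every theory
with map excision, and that it characterizes these theories.

\subsection{Strong shape}

A {\it coronated ANR} is a metrizable space that becomes an ANR after removal of a compact
subset. Melikhov conjectured that on such spaces stable fine shape, once defined, agrees with
stable strong shape \cite[Remark 4.16]{M1}. He also asked whether the unstable theories agree
in the locally connected case \cite[Problem 1.11]{M1}. We stabilize both theories in the same
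way, so that $\SSsh(X,Y)=\colim_k\Ssh(S^kX,S^kY)$, where $\Ssh$ is the strong shape category.

\begin{maintheorem}\label{mainE}
(a) If $X$ is metrizable and $Y$ is a coronated ANR, then $\SF(X,Y)\to\SSsh(X,Y)$ is bijective.

(b) There is a locally connected coronated ANR with trivial strong shape and nontrivial
fine shape (Example \ref{archipelago}).
\end{maintheorem}

\begin{corollary}
Every theory on metrizable spaces that satisfies map excision is strong shape invariant
on coronated ANRs.
\end{corollary}

This removes the additivity hypothesis from the result of \cite{M2} mentioned above.

\section{Stable fine shape}

\subsection{Fine shape}

A subset $X$ of $M$ is {\it homotopy negligible} if there is a homotopy $h_t\:M\to M$ with
$h_0=\id$ and $h_t(M)\cap X=\emptyset$ for $t>0$. Let $X\subset M$ and $Y\subset N$ be closed
homotopy negligible subsets of metrizable spaces. A map $M\but X\to N\but Y$ is
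{\it approaching} if it carries sequences that accumulate in $X$ to sequences that accumulate
in $Y$. When $M$ and $N$ are absolute retracts, $\Fish(X,Y)$ is the set of approaching
homotopy classes of such maps. We use the following facts.

\begin{enumerate}
\item[(F1)] For any $M$ and $N$, approaching homotopy classes determine fine shape morphisms.
This assignment is functorial, is compatible with maps $F\:M\to N$ such that $F^{-1}(Y)=X$,
and is bijective when $N$ is an absolute retract \cite[Theorems 3.8 and 3.12]{M1}.
\item[(F2)] If $Y$ is an ANR, then $[X,Y]\to\Fish(X,Y)$ is bijective \cite[Theorem 3.4]{M1}.
\item[(F3)] $\Fish$ is the localization of the homotopy category at the maps that are fine
shape equivalences. Every morphism has the form $w^{-1}u$, where $u$, $w$ are maps and $w$ is
a fine shape equivalence. If maps $u$, $v$ are equal in $\Fish$, then $wu$ and $wv$ are
homotopic for some such $w$ \cite[Theorems 1.3--1.5]{Ze}.
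\end{enumerate}

Every metrizable space is a closed homotopy negligible subset of a bounded convex set
$N\ni 0$ in a normed space. For such $N$ the suspension $SN$ is again bounded and convex,
if we identify $[n,s]$, $s\in[-1,1]$, with $\big((1-|s|)n,\,s\big)$.

Let $Y$ be closed in an absolute retract $N$. A map $g\:X\x(0,1]\to N$ {\it tends to $Y$} if
$g(x_i,t_i)$ has a cluster point in $Y$ whenever $(x_i,t_i)$ converges to a point of $X\x 0$.
Homotopies of such maps are defined by replacing $X$ with $X\x I$.

\begin{lemma}\label{basic}
(a) If $f$ is a fine shape equivalence, so is $f\x\id_W$ for every metrizable $W$.

(b) $S$ extends to a functor on $\Fish$.

(c) $\Fish(X,Y)$ is the set of homotopy classes of maps $X\x(0,1]\to N$ tending to $Y$,
naturally with respect to inclusions of closed subsets of $N$.
\end{lemma}

\begin{proof}[Proof. (a)]
The product of an approaching map or homotopy with $\id_W$ is approaching. Now apply (F1).
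\end{proof}

\begin{proof}[(b)]
Let $M\ni 0$ be bounded and convex, and let $h_t$ push $M$ off its closed subset $X$. Then
\[[m,s]\mapsto\big[h_t(\lambda m),\,(1-t)s\big],\qquad\lambda=\min\big(1,\,(1-|s|)/t\big),\]
pushes the absolute retract $SM$ off $SX$. Since $SM\but SX=(M\but X)\x(-1,1)$, approaching
maps and homotopies can be suspended by taking the product with $(-1,1)$.
\end{proof}

\begin{proof}[(c)]
Apply (F1) to $X\x 0\subset X\x I$ and $Y\x 0\subset N\x I$. The last coordinate of an
approaching map can be linearly deformed to $t$. Naturality holds because an inclusion
$A\subset Y$ is represented by the map
\begin{equation}\label{incl}
(n,t)\mapsto\big(n,\,\max(t,\,\min(1,d(n,A)))\big),
\end{equation}
which covers $\id_N$.
\end{proof}

\subsection{The Spanier--Whitehead category}

Let $\mathcal C$ be either $\E$ or the class $\M$ of all metrizable spaces. The category
$\SW_{\mathcal C}$ has objects $\Sigma^mX$, where $X\in\mathcal C$ and $m\in\Z$, and morphisms
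\[\SW(\Sigma^mX,\Sigma^nY)=\colim_k\,[S^{k+m}X,\,S^{k+n}Y].\]
Base points are not needed, since suspended maps and homotopies preserve the poles.

We take for granted the standard properties of this construction
(see \cite{DP}, \cite[\S C.1.1]{Lu}). The category is triangulated by mapping cone sequences,
and double mapping cylinders give Mayer--Vietoris triangles. It has a symmetric smash product,
exact in each variable, with unit $\Sp^0$. Also $X*Y\simeq\Sigma(X\wedge Y)$ and
$(X\x Y)_+\simeq X_+\wedge Y_+$. Homology theories on $\mathcal C$ correspond to homological
functors $H$ on $\SW_{\mathcal C}$ by
\[\tilde h_i(X)=H(\Sigma^{-i}X),\qquad h_i(X,A)=\tilde h_i(X\cup CA),\]
and similarly for cohomology.

\begin{lemma}\label{ind}
Let $\T=\SW_{\mathcal C}/\NN$ be a Verdier quotient, and let $Y_0\to Y_1\to\cdots$ be morphisms
of $\SW_{\mathcal C}$ that are invertible in $\T$. If $F=\colim_k\SW(-,Y_k)$ vanishes on $\NN$,
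then the natural map $F(X)\to\T(X,Y_0)$ is bijective for all $X$.
\end{lemma}

\begin{proof}
We have $\T(X,Y_k)=\colim\SW(X',Y_k)$, over all $X'\to X$ with cone in $\NN$. The functor $F$
is cohomological, so it inverts these morphisms. Interchanging the colimits gives
$\T(X,Y_0)=\colim F(X')=F(X)$.
\end{proof}

\subsection{The universal theory}\label{universal}

Define $\SF$ in the same way as $\SW_\M$, with fine shape morphisms in place of homotopy classes.

\begin{proof}[Proof of Theorem \ref{mainB}]
Call a morphism of $\SW_\M$ {\it weak} if it is invertible in $\SF$. By (F3),
\begin{enumerate}
\item[(i)] every morphism of $\SF$ has the form $w^{-1}u$ with $w$ weak;
\item[(ii)] if $u=v$ in $\SF$, then $wu=wv$ in $\SW_\M$ for some weak $w$.
\end{enumerate}
The category of weak morphisms $Y\to Y'$ with fixed $Y$ is filtered. Indeed, parallel arrows
in it are equalized by (ii). Given two objects $w_1$, $w_2$, write $w_2w_1^{-1}=w^{-1}u$ and
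apply (ii) to $ww_2$ and $uw_1$. By (i) and (ii) again,
\begin{equation}\label{fractions}
\SF(-,Y)=\colim_{Y\to Y'}\SW(-,Y').
\end{equation}
So $\SF(-,Y)$ is a cohomological functor on $\SW_\M$.

Let $\NN$ be the thick subcategory on which all these functors vanish. By exactness and the
Yoneda lemma, a morphism is weak if and only if its cone lies in $\NN$. Hence
\eqref{fractions} says that $\SF=\SW_\M/\NN$.

If $Z\in\NN$ is a space, then $\id_Z$ equals a constant map in $\SF$, so some $S^kZ$ has
trivial fine shape. By Theorem \ref{melikhov} a theory with map excision vanishes on $\NN$,
and so it descends to $\SF$. Conversely, a theory that descends to $\SF$ inverts fine shape
equivalences. It is then fine shape invariant by (F3), and satisfies map excision by
Theorem \ref{melikhov}.
\end{proof}

We keep the notation $\NN$. Each object of $\NN$ is a shifted cone of a fine shape equivalence.
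So by Lemma \ref{basic}(a) $\NN$ is closed under smashing with every $W_+$, and hence with
every object of $\SW_\M$.

\section{Desuspension}

\subsection{Small maps}

Let $K$ be a poset. In this subsection a {\it diagram} is a functor from $K$ to pointed spaces.
We work up to objectwise weak equivalence, that is, in the $\infty$-category of diagrams.
Homotopy limits and colimits, smash products and the reduced suspension $\Sigma$ are formed
objectwise, and connectivity is understood objectwise. A map is {\it null} if it is
null-homotopic as a map of diagrams.

Call a map $f$ {\it small} if $\Sigma^2f$ is null. Then $f\wedge\id$ is also small. Let
$w\:\Sigma(X\wedge X)\to\Sigma X$ be the Whitehead square of $\id_{\Sigma X}$. It is natural
in $X$, and its cofiber is the second stage of James' construction on $\Sigma X$ \cite{Ja}.
The next lemma uses the evaluation map in the manner of Gottlieb \cite{Go}.

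\begin{lemma}\label{two}
Let $e\:X_0\to X_1$ and $f\:X_1\to X_2$ be small, and let $\phi\:\Sigma X_2\to P$ be such that
$\phi w$ is null. Then $\phi\circ\Sigma(fe)$ is null.
\end{lemma}

\begin{proof}
Let $B=\Sigma X_2$, $V=\Sigma(X_2\wedge X_2)$ and $J=B\cup_wCV$. Since $\phi$ extends over $J$,
we may assume that $\phi$ is the inclusion $B\subset J$. The diagram $J$ is the pushout of the
fold map $B\vee B\to B$ and the inclusion $B\vee B\subset B\x B$. So there is a map
$B\x B\to J$ that equals $\phi$ on both axes. Together with $\id_J$ it gives a map
$T(X_2)\to J$, where
\[T(X)=(\Sigma X\x B)\cup(*\x J).\]

Now $\Sigma X\x J$ is obtained from $T(X)$ by attaching $CX\x CV$, which is the cone on
$X*V\simeq\Sigma^2X\wedge X_2\wedge X_2$. The attaching map is natural in $X$. Since $f$ is
small, $X_1*V\to X_2*V$ is null. Hence $T(X_1)\to T(X_2)\to J$ extends over $\Sigma X_1\x J$.

The adjoint of this extension is a pointed map $\alpha\:\Sigma X_1\to G$, where $G$ is the
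component of the identity in the internal mapping object $J^J$ of unpointed diagrams. Being a
connected monoid, $G$ is equivalent to $\Omega BG$. Since $\Sigma^2e$ is null, so is
$\alpha\circ\Sigma e$. Evaluation at the base point of $J$ turns $\alpha\circ\Sigma e$ into
$\phi\circ\Sigma(fe)$.
\end{proof}

\begin{proposition}\label{four}
If $h$ is a composite of four small maps between connected diagrams, then $\Sigma h$ is null.
\end{proposition}

\begin{proof}
Write $h=gf$, where each of $f$ and $g$ is a composite of two small maps. The key point is that
\[h'=g\wedge g=(g\wedge\id)(\id\wedge g)\]
is again a composite of four small maps. We have $\Sigma g\circ w=w\circ\Sigma h'$. So
Lemma \ref{two}, applied to $\phi\circ\Sigma g$, gives for every $\phi$:
\begin{equation}\label{step}
\text{if $\phi\circ w\circ\Sigma h'$ is null, then $\phi\circ\Sigma h$ is null.}
\end{equation}

Define $h_j\:U_j\to V_j$ by $h_0=h$ and $h_{j+1}=h_j'$. Then $V_{j+1}=V_j\wedge V_j$. All five
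diagrams in the factorization of $h_j$ are smash products of $2^j$ connected diagrams, so they
are $(2^j-1)$-connected. Let $B=\Sigma V_0$, and define $\phi_j\:\Sigma V_j\to B$ by
$\phi_0=\id$ and $\phi_{j+1}=\phi_jw$. Let $E_j$ be the cofiber of $\phi_j\circ\Sigma h_j$.

The map $\phi_j\circ w\circ\Sigma h_{j+1}$ is null in $E_{j+1}$. By \eqref{step} so is
$\phi_j\circ\Sigma h_j$. Hence there are maps $E_0\to E_1\to\cdots$ under $B$. The connectivity
of $B\to E_j$ tends to infinity, so $B\to\colim E_j$ is an equivalence. Since $\Sigma h$ is
null in $E_0$, it is null in $B$.
\end{proof}

A direct system of diagrams is {\it trivial} if each term has a null bonding map to a later
term. Equivalently, it is zero as an ind-object.

\begin{corollary}\label{desusp}
If $Z$ is a direct system of diagrams and some $\Sigma^kZ$ is trivial, then $\Sigma Z$ is trivial.
\end{corollary}

\begin{proof}
By induction we may assume that $k=2$. A small map is zero on reduced homology, so it lands in
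the components of the base points. Hence $Z$ is isomorphic, as an ind-object, to the system of
these components. Now apply Proposition \ref{four}.
\end{proof}

\subsection{Carriers}

We now express fine shape in terms of direct systems of diagrams.

Let $X$ be a metric space. For $U\subset X\x(0,1]$ let $t_U$ be the infimum of the second
coordinate on $U$. A locally finite open cover $\U$ of $X\x(0,1]$ is {\it admissible} if
$\diam U\le t_U$ for all $U\in\U$. Every open cover has an admissible refinement, which can be
chosen of finite order if $\dim X<\infty$.

Fix an admissible $\U$. Let $K$ be its nerve, regarded also as the poset of its simplices, and
give $|K|$ the CW topology. For $\sigma\in K$ let $U_\sigma$ be the intersection of the
vertices of $\sigma$. A sequence $(\sigma_i)$ is {\it convergent} if points chosen in the sets
$U_{\sigma_i}$ converge to a point of $X\x 0$. This does not depend on the choice of the points.

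A {\it carrier} $P$ in a space $N$ is a family of subsets $P_\sigma\subset N$ that increases
with $\sigma\in K$. It {\it tends to} $Y\subset N$ if every sequence $p_i\in P_{\sigma_i}$ with
$(\sigma_i)$ convergent has a cluster point in $Y$. The carriers tending to $Y$ are directed by
inclusion. So they form an ind-object $\PP(N,Y)$ over the homotopy category of unpointed
$K$-diagrams.

A map $a\:|K|\to N$ is {\it carried} by $P$ if $a(\sigma)\subset P_\sigma$ for all $\sigma$.
Let $\pi(P)$ be the set of such maps up to carried homotopy. The diagram of closed simplices is
a cofibrant replacement of the one-point diagram $*$. So $\pi(P)$ is the set of morphisms
$*\to P$ in the homotopy category of diagrams. We extend $\pi$ to ind-objects by taking colimits.

\begin{lemma}\label{carriers}
Let $A\subset Y$ be closed subsets of a bounded convex set $N\ni 0$.

(a) The natural morphism $S\PP(N,Y)\to\PP(SN,SY)$ is an isomorphism.

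(b) If $A\subset Y$ is a fine shape equivalence, then $\PP(N,A)\to\PP(N,Y)$ is an isomorphism.

(c) If $\pi\PP(N,A)\to\pi\PP(N,Y)$ is bijective for arbitrarily fine admissible covers of
$X\x(0,1]$, then $\Fish(X,A)\to\Fish(X,Y)$ is bijective.
\end{lemma}

\begin{proof}[Proof. (a)]
For $\tau\in I$ let $c_\tau\:SN\to SN$ multiply the suspension coordinate by $1+\tau$ and cut
it off at $\pm1$. If $R$ tends to $SY$, then the carrier
\[P_\sigma=\{n\mid[n,s]\in R_\sigma\text{ for some }|s|\le\tfrac12\}\]
tends to $Y$, and $c_1(R)\subset SP$. The homotopy $c_\tau$ preserves every suspended carrier,
and $\bigcup_\tau c_\tau(R)$ tends to $SY$. So $c_1$ induces the inverse morphism.
\end{proof}

\begin{proof}[(b)]
Consider the carriers in $(N\x I)\but(Y\x 0)$ that tend to $Y\x 0$. A cofinal family of them is
given by the carriers $(P_\sigma\x[0,s_\sigma])\but(Y\x 0)$, where $P$ tends to $Y$, and the
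numbers $s_\sigma>0$ increase with $\sigma$ and tend to $0$ along convergent sequences.
Every $P$ occurs here, for instance with $s_\sigma=\max_{U\in\sigma}t_U$. These sets project to
$P_\sigma$ by homotopy equivalences. So the ind-object of such carriers is isomorphic to
$\PP(N,Y)$, and similarly for $A$. Under these isomorphisms, the map \eqref{incl} induces the
morphism in question.

Approaching maps and homotopies send a carrier that tends to the deleted set to another such
carrier. Hence an approaching homotopy inverse of \eqref{incl} induces an inverse morphism.
\end{proof}

\begin{proof}[(c)]
We use Lemma \ref{basic}(c). Let $\kappa\:X\x(0,1]\to|K|$ be given by a partition of unity.
For each point $p$, its image $\kappa(p)$ lies in a simplex $\sigma$ with $p\in U_\sigma$.
So if a map or homotopy $a$ is carried by a carrier tending to $Y$ (or to $A$), then $a\kappa$
tends to $Y$ (or to $A$).

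Conversely, let $g_s\:X\x(0,1]\to N$, $s\in I$, be a homotopy tending to $Y$. Choose $\U$ as in
the hypothesis and so fine that $\diam g_s(U)\le t_U$ for all $U$ and $s$. Pick $p_U\in U$, and
let $a_s\:|K|\to N$ be the map that is affine on simplices and sends the vertex $U$ to $g_s(p_U)$.
For each $(x,t)\in U_\sigma$ the set $a_s(\sigma)$ lies within $t$ of $g_s(x,t)$. Hence the carrier
$\bigcup_sa_s(\sigma)$ tends to $Y$, and so does the linear homotopy from $g_s$ to $a_s\kappa$.
If some $g_s$ tends to $A$, then so do the carrier $a_s(\sigma)$ and this linear homotopy.

Applying this to a constant homotopy proves surjectivity. Applying it to a homotopy whose ends
tend to $A$ proves injectivity.
\end{proof}

\subsection{Proof of Theorem \ref{mainA}}

Condition (5) says that $f$ is invertible in $\SF$, that is, $C(f)\in\NN$. By Theorem \ref{mainB}
and the Yoneda lemma it is equivalent to (1) and to (2). It follows from each of (3), (4) and (6).
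So let us assume (5).

Using the mapping cylinder, we may assume that $f$ is an inclusion $A\subset Y$ as in
Lemma \ref{carriers}. If $A$ is empty, then so is $Y$, by \v Cech cohomology. So we may assume
that $0\in A$. Fix any metric space $W$ and an admissible cover of $W\x(0,1]$. Consider the
directed set of pairs of carriers $0\in Q^i\subset P^i$ that tend to $A$ and $Y$, respectively.
We get direct systems $Q$ and $P$ of pointed diagrams, which represent $\PP(N,A)$ and $\PP(N,Y)$.
Let $Z^i$ be the homotopy cofiber of $Q^i\to P^i$.

\smallskip
{\it The system $\Sigma Z$ is trivial.}
By Lemma \ref{carriers}(a,b), $\Sigma^kQ\to\Sigma^kP$ is an isomorphism of ind-objects over the
homotopy category. After increasing $k$ by one, this holds in the pointed sense. So for each $i$
there are $l\ge j\ge i$ such that $\Sigma^kQ^i\to\Sigma^kQ^j$ factors through $\Sigma^kP^i$, and
$\Sigma^kP^j\to\Sigma^kP^l$ factors through $\Sigma^kQ^l$. By the second factorization,
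$\Sigma^kZ^j\to\Sigma^kZ^l$ factors through the connecting map $\Sigma^kZ^j\to\Sigma^{k+1}Q^j$.
By the first, this connecting map is null on $\Sigma^kZ^i$. Thus $\Sigma^kZ$ is trivial, and by
Corollary \ref{desusp} so is $\Sigma Z$.

\smallskip
{\it Proof of (4).}
There is a cofiber sequence of ind-objects $\Sigma Z\to\Sigma^2Q\to\Sigma^2P$. So
$\Sigma^2Q\to\Sigma^2P$ is an equivalence. By Lemma \ref{carriers}(a,c),
$\Fish(W,S^2A)\to\Fish(W,S^2Y)$ is bijective for all $W$, which gives (4).

\smallskip
{\it Proof of (3).}
If $A=\{0\}$, then $Q$ is trivial, because the segments from $0$ to the points of $Q^i_\sigma$
form a carrier tending to $0$. Hence $\Sigma P\simeq\Sigma Z$ is trivial. By
Lemma \ref{carriers}(a,c), $SY$ has trivial fine shape. For general $f$, apply this to the
inclusion of a point in $C(f)$, which satisfies (5).

\smallskip
{\it Proof of (6).}
Let $F^i_\sigma$ be the homotopy fiber of $SQ^i_\sigma\to SP^i_\sigma$. We claim that for all
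$i$ and $n$ there is a $j$ such that $F^i_\sigma\to F^j_\sigma$ factors through an $n$-connected
space for every $\sigma$. All indices chosen below are independent of $\sigma$, which we omit.

The path fibration of $SP^i$ is trivial over each of the two cones, and $F^i$ is its part over
$SQ^i$. This gives a natural equivalence $\Sigma F^i\simeq\Sigma Z^i\wedge(\Omega SP^i)_+$.
So the reduced homology of $F^i$ dies in some $F^j$. This proves the claim for $n=0$.

Next, $H_1(P^i,Q^i)$ dies at some stage $j$. So path components of $Q^i$ that merge in $P^i$ also
merge in $Q^j$. Therefore the kernel of $\pi_1(SQ^i)\to\pi_1(SP^i)$ dies in $\pi_1(SQ^j)$. The image
of $\pi_1(F^i)$ in $\pi_1(F^j)$ then comes from $\pi_2(SP^j)$, and so is abelian. If we precede such
a bonding map by one that is zero on $H_1$, the composite is trivial on $\pi_1$. This proves the
claim for $n=1$.

If the claim holds for some $n\ge1$, choose $F^i\to U\to F^j\to F^l\to U'\to F^m$ with $U$ and $U'$
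$n$-connected and with the middle map zero on reduced homology. By the Hurewicz theorem $U\to U'$ is
zero on $\pi_{n+1}$. So it lifts to the $(n+1)$-connected cover of $U'$, and the claim follows.

Thus for all $i$ and $n$ there is a $j$ such that every map
$(D^n,\partial D^n)\to(SP^i_\sigma,SQ^i_\sigma)$ deforms into $SQ^j_\sigma$, within $SP^j_\sigma$
and relative to $\partial D^n$. If $\dim K<\infty$, a finite induction over the skeleta of $|K|$, and
of $|K|\x I$ relative to $|K|\x\partial I$, shows that $\pi(SQ)\to\pi(SP)$ is bijective. By
Lemma \ref{carriers}(a,c), $\Fish(W,SA)\to\Fish(W,SY)$ is bijective for all finite-dimensional $W$.
Taking $W=SY$ and $W=SA$ gives (6). \qed

\section{Duality}

\subsection{Elementary maps}

Let $B$ be a closed subset of $T\in\E$, and let $g\:T\but B\to D^k$ be a map to the unit ball.
Let $P\subset T\x D^k$ be the union of $B\x D^k$ and the graph of $g$. We call the projection
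$P\to T$ an {\it elementary map}.

\begin{example}\label{closed-cover}
Let $T=T_1\cup T_2$ with $T_1$, $T_2$ closed. Take $B=T_1\cap T_2$, $k=1$, and $g=(-1)^i$ on
$T_i\but B$. Then $P$ is the double mapping cylinder of $T_1\supset B\subset T_2$. So once elementary
maps are inverted, closed covers give Mayer--Vietoris triangles.
\end{example}

\begin{lemma}\label{elementary}
A theory on $\E$ satisfies map excision if and only if it inverts all elementary maps.
\end{lemma}

\begin{proof}
The set $P$ is closed in $T\x D^k$, so map excision applies to $(P,\,B\x D^k)\to(T,B)$. Since
$B\x D^k\to B$ is a homotopy equivalence, the ``only if'' part follows.

Conversely, let $f\:(X,A)\to(Y,B)$ be a closed map that takes $X\but A$ homeomorphically onto
$Y\but B$. By Example \ref{closed-cover} we may replace $X$ with the closure of $X\but A$. Then the
fibers over $B$ have empty interior. They are compact by Va\u\i n\v ste\u\i n's lemma
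\cite[4.4.16]{En}, which says that fibers of a closed map of metrizable spaces have compact boundaries.
So $f$ is perfect.

Choose an embedding $e\:X\to D^k$. Then $(f,e)$ embeds $X$ as a closed subset of $Y\x D^k$. The
projection of $P=X\cup(B\x D^k)$ to $Y$ is elementary, so the theory inverts $(P,\,B\x D^k)\to(Y,B)$.
Since $X\cap(B\x D^k)=A$, it also inverts $(X,A)\to(P,\,B\x D^k)$ by Example \ref{closed-cover}.
\end{proof}

\begin{proposition}\label{dual-implies}
A theory on $\E$ that has an Alexander dual satisfies map excision.
\end{proposition}

\begin{proof}
We treat a homology theory $h$; for cohomology reverse the arrows. Let $P\to T$ be elementary. Put
$\delta=\min(1,d(-,B))$, and let $\gamma=\delta g$, extended by $0$ over $B$. Embed $T$ in some
$\R^m$ so that $\delta$ and $\gamma$ are among the coordinates. Then they extend over $\R^m$, and
replacing $\delta$ with $\max(\delta,|\gamma|)$ we get $|\gamma|\le\delta$ everywhere.
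For $E\subset\R^m$ let
\[F_E=\{(x,v)\in E\x D^k\mid\delta(x)v=\gamma(x)\}.\]
Thus $F_T=P$. Define $\rho(x,v)=(x,\,r(x,v))$, where
\[r(x,v)=\delta(x)v-\gamma(x)+\max(0,|v|-1)\,v.\]
For $|v|\ge1$ we have $\langle r(x,v),v\rangle\ge(|v|-1)|v|^2$. Hence $\rho$ and the linear homotopy
from $\rho$ to the identity are proper, and so extend to $\Sp=\R^{m+k}\cup\infty$. Moreover,
$\rho^{-1}(E\x0)=F_E$, and the homotopy keeps $\Sp\but(E\x D^k)$ away from $E\x 0$.

Apply the dual theory to $\rho\:\Sp\but F_E\to\Sp\but(E\x0)$. This gives homomorphisms
\[s_E\:\tilde h(E)\to\tilde h(F_E),\]
natural with respect to inclusions of subsets of $\R^m$. By the homotopy above, the composite of
$s_E$ with $\tilde h(F_E)\to\tilde h(E\x D^k)$ is induced by the inclusion $E\x 0\subset E\x D^k$.
So $s_E$ is a right inverse of the map induced by the projection $F_E\to E$.

Now repeat this construction with $\R^m\x\R^k$ in place of $\R^m$, pulling back $\delta$ and $\gamma$.
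Apply it to the subsets $P$ and $E=T\x D^k$. We have
\begin{align*}
F_P&=\{(x,u,v)\mid(x,u)\in P,\ (x,v)\in P\},\\
F_E&=\{(x,u,v)\mid u\in D^k,\ (x,v)\in P\}.
\end{align*}
The fibers of $P\to T$ are convex, so both sets deformation retract onto the subset $u=v$. Hence
$F_P\to P$ and $F_P\subset F_E$ are homotopy equivalences. In particular $s_P$ is an isomorphism.
By naturality, so is the composite of $\tilde h(P)\to\tilde h(E)$ with $s_E$. Since $s_E$ is injective,
$\tilde h(P)\to\tilde h(E)\simeq\tilde h(T)$ is an isomorphism. It remains to apply
Lemma \ref{elementary}.
\end{proof}

\subsection{Maps into complements}

\begin{lemma}\label{taut}
Let $B$ be any subset of a metrizable space $T$, and let $V$ be a Euclidean space. Restriction is a
bijection from the set of homotopy classes of bounded maps $T\to V$ without zeros on $B$ onto
$[B,\,V\but0]$.
\end{lemma}

\begin{proof}
Let $g\:B\to V\but0$. Each $b\in B$ has an open neighborhood $U_b$ in $T$ such that
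$\langle g(b),g(b')\rangle>0$ for all $b'\in U_b\cap B$. Let $(\lambda_b)$ be a subordinate partition
of unity on $U=\bigcup U_b$. Put
\[\bar g=\min\big(1,\,d(-,T\but U)\big)\sum\nolimits_b\lambda_b\,g(b)/|g(b)|\]
on $U$, and $\bar g=0$ elsewhere. Then $\langle\bar g,g\rangle>0$ on $B$, which proves surjectivity.
For injectivity, apply the same construction to $B\x I\subset T\x I$, and correct the two ends by
linear homotopies.
\end{proof}

Fix $Y\subset\Sp^n$. Let $C=\Sp^n\but Y$ and $Y_k=\Sp^{n+k}\but C$. There are inclusions
$SY_k\subset Y_{k+1}$.

We write $cW$ for the infinite open cone on $W$. Thus $c(W*W')=cW\x cW'$ and $c(S^kW)=cW\x\R^k$, and
$cC$ is a subset of $\R^{n+1}$ containing $0$. A bounded map from $W$ to a Euclidean space is
identified with its positively homogeneous extension to $cW$. If it has no zeros on $W$, we also
identify it with its normalization, which is a map to the unit sphere.

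For $f\:S^kW\to Y_k$ define $\Phi f\:S^kW*C\to\Sp^{n+k}$ by
\[\Phi f(a,c)=f(a)-c,\qquad a\in c(S^kW),\quad c\in cC.\]
This operation commutes with suspension. Its inverse is a form of the Pontryagin--Thom construction
(compare \cite{DP}).

\begin{proposition}\label{PT}
For every metrizable $W$ the map $\Phi\:\colim_k\,[S^kW,Y_k]\to\SW(W*C,\Sp^n)$ is bijective.
\end{proposition}

\begin{proof}
We may replace $W$ with $S^kW$ and $n$ with $n+k$. So it suffices to consider classes represented at
$k=0$, with $d=n+1$ even. Let $V=\R^d$.

Given $\phi\:W*C\to\Sp^n$, Lemma \ref{taut} provides a bounded $\bar\phi\:W*\Sp^n\to V$ that has no
zeros on $W*C$ and is homotopic to $\phi$ there. Put
\[\Psi\phi(a,v)=\big(v,\,\bar\phi(a,v)\big)\in V\oplus V,\qquad a\in cW,\quad v\in V.\]
This point lies in $cC\x0$ only if $(a,v)=0$. So $\Psi\phi$ is a map $S^dW\to Y_d$. By
Lemma \ref{taut} its homotopy class depends only on that of $\phi$. It suffices to show that
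$\Phi\Psi$ and $\Psi\Phi$ are the $d$-fold stabilization maps.

For $\Phi\Psi$ we have homotopies without zeros outside the origin
\[\big(v-c,\,\bar\phi(a,v)\big)\sim\big(v-c,\,\bar\phi(a,c)\big)\sim
\big(v,\,\bar\phi(a,c)\big)\sim\big(\bar\phi(a,c),\,v\big).\]
The first moves the second argument of $\bar\phi$ linearly from $v$ to $c$, and so is constant where
$v=c$. The second is linear. The third is a rotation of $V\oplus V$, which exists because $d$ is even.
The last map is homotopic to $S^d\phi$.

For $f\:W\to Y$ we may take $\bar\phi(a,v)=f(a)-v$, so that $\Psi\Phi f(a,v)=(v,\,f(a)-v)$. Apply in
turn the homotopies
\[\big(v+\tau f(a),\ (1-\tau)f(a)-v\big)\qquad\text{and}\qquad\big(f(a)+(1-\tau)v,\ -v\big),\]
and then rotate $-v$ to $v$. Whenever the second coordinate vanishes, the first equals $f(a)$. This
lies in $cC$ only if $a=0$, and then $v=0$ as well. So these are homotopies in $Y_d$. They end at
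$(f(a),v)$, which is the stabilization of $f$.
\end{proof}

\subsection{Self-duality}

Let $\T_\E$ be the quotient of $\SW_\E$ by the thick subcategory generated by the cones of elementary
maps. By Lemma \ref{elementary}, theories on $\E$ with map excision are the (co)homological functors
on $\T_\E$. The same lemma and Theorem \ref{mainB} show that these cones lie in $\NN$. So there is a
functor $\T_\E\to\SF$. We prove along with Theorem \ref{mainD} that {\it this functor is fully faithful}.

\begin{proof}[Proof of Theorem \ref{mainD}]
Let $\T$ be $\SF$ or $\T_\E$. The two closed hemispheres of $\Sp^{n+k+1}$ cut each of $SY_k$ and
$Y_{k+1}$ into two contractible closed sets that meet in $Y_k$. So $SY_k\subset Y_{k+1}$ is invertible
in $\T$ by Example \ref{closed-cover}.

By Proposition \ref{PT}, $\Phi$ identifies $\colim_k\SW(W,\Sigma^{-k}Y_k)$ with $\SW(W*C,\Sp^n)$.
This holds for all objects $W$, since a negative shift of $W$ amounts to an increase of $n$.
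If $W\in\NN$, then $W*C\in\NN$, so this group vanishes by (F2). Lemma \ref{ind} now gives
\begin{equation}\label{formula}
\T(W,Y)\simeq\SW(W*C,\Sp^n).
\end{equation}
The right side is the same for both choices of $\T$. Hence $\T_\E\to\SF$ is fully faithful.

By (F2) the right side of \eqref{formula} equals $\T(W*C,\Sp^n)$. The isomorphism is induced by the
pairing $\mu\:Y*C\to\Sp^n$, $\mu(y,c)=y-c$. In other words, $DC=\Sigma^{1-n}Y$ represents the functor
$W\mapsto\T_\E(W\wedge C,\Sp^0)$. Every object of $\T_\E$ is a shift of a subset of a sphere. So by
the Yoneda lemma $D$ is a contravariant functor on $\T_\E$, and $D\Sigma\simeq\Sigma^{-1}D$.

Interchanging $Y$ and $C$ changes $\mu$ only by the antipodal map. So \eqref{formula} for $C$ in place
of $Y$ says that the canonical morphism $C\to DDC$ is an isomorphism.
\end{proof}

If $C\subset C'\subset\Sp^n$, the two pairings $\mu$ agree on $(\Sp^n\but C')*C$. So $D$ sends an
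inclusion to the (shifted) inclusion of the complements.

\begin{proof}[Proof of Theorem \ref{mainC}]
{\it (1)$\Leftrightarrow$(2).}
A theory with map excision factors through $\T_\E$, which is a full subcategory of $\SF$. So it is
fine shape invariant. Conversely, some suspension of an elementary map is a fine shape equivalence.
So (2) implies (1) by Lemma \ref{elementary}.

{\it (1)$\Leftrightarrow$(4).}
By Proposition \ref{dual-implies}, (4) implies (1). Now let $H$ be a homological or cohomological
functor on $\T_\E$. For a distinguished triangle $A\to B\to C$, the sequence $DC\to DB\to DA$ is exact
under every functor $\T_\E(W,-)$, because the smash product is exact. So its composite is zero, and the
morphism to $DB$ from the fiber of $DB\to DA$ factors through $DC$. Hence the sequence is exact under
$H$. Thus $H\circ D$ is a theory of the opposite variance. It is Alexander dual to $H$ by the formula
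for $D$.

{\it (1)$\Leftrightarrow$(3).}
By Lemma \ref{elementary} and full faithfulness, it suffices to show that the maps in (3) are those
with $C(f)\in\NN$. Let $Z=C(f)$. The cone of $f\x\id_W$ is $Z\wedge W_+$. If $Z\in\NN$, this cone lies
in $\NN$, and so is acyclic in \v Cech cohomology.

Conversely, let $Z\wedge W_+$ be acyclic for all $W\in\E$. Then so is $Z*W$. Embed $Z$ in $\Sp^n$ and
put $T=Z*(\Sp^n\but Z)$. By the Bockstein sequence, $T$ and its suspensions are acyclic with all
finitely generated coefficients. So a map $S^kT\to\Sp^{n+k}$, $k\ge2$, lifts through every stage of
the Whitehead tower of the sphere. As $\dim S^kT<\infty$, it is null-homotopic. By \eqref{formula},
$\SF(Z,Z)=0$, and so $Z\in\NN$.
\end{proof}

\section{Comparison with strong shape}

\subsection{Stable strong shape}

We use the usual description of strong shape by pro-spaces \cite{CS}, \cite{Ma}. The strong shape of
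$X$ is the pro-space that corepresents $P\mapsto\Map(X,P)$ on ANRs. If $Y\to(P_i)$ is an ANR resolution,
then $\Ssh(X,Y)=\pi_0\holim_i\Map(X,P_i)$.

Since $\Map(-,P)$ sends double mapping cylinders to homotopy pullbacks, strong shape preserves homotopy
pushouts. So it induces an exact functor from $\SW_\M$ to the Spanier--Whitehead category of pro-spaces,
where the morphism groups between spaces are $\SSsh(X,Y)$. Fine shape equivalences are strong shape
equivalences \cite[Theorem 4.13]{M1}. Hence this functor descends to an exact functor on $\SF$.

Call $Y$ {\it good} if $\SF(-,Y)\to\SSsh(-,Y)$ is an isomorphism. By the five lemma, good objects form a
triangulated subcategory of $\SF$.

The {\it null-sequence} of spaces $A_1,A_2,\dots$ is $*\cup\bigsqcup A_j$, where each $A_j$ is open and
closed, and the neighborhoods of $*$ are the sets containing $*$ and all but finitely many $A_j$.

\begin{lemma}\label{nullseq}
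A null-sequence $Y$ of ANRs $A_j$ is good.
\end{lemma}

\begin{proof}
Let $B_{k,j}=*\cup A_j\x(-1,1)^k$, where a neighborhood base at $*$ is given by the complements of the
sets $A_j\x L$ with $L$ compact. Let $W_{k,i}$ and $\Pi_{k,i}$ be the wedge and the product of
$B_{k,1},\dots,B_{k,i}$. These are ANRs. Let $W_k$ and $\Pi_k$ be their inverse limits over $i$, under
the projections. Then $W_0=Y$.

Every neighborhood of $*$ in $W_k$ contains all but finitely many $B_{k,j}$. So the tower $(W_{k,i})_i$
is a resolution of $W_k$. The evident map $\sigma\:SW_k\to W_{k+1}$ collapses the arc $S\{*\}$, so it is
invertible in $\SF$ by map excision. Since $\SSsh(-,Y)$ vanishes on $\NN$, Lemma \ref{ind} reduces our
task to showing that
\begin{equation}\label{compare}
\colim_k\,[S^{k+m}X,W_k]\to\colim_k\,\pi_0\holim_i\Map(S^{k+m}X,W_{k,i})
\end{equation}
is bijective for all $X$ and $m$.

Choose disjoint closed intervals $J_j\subset(-1,1)$ converging to $1$. Let $\ell_j\:[-1,1]\to[-1,1]$
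be the nondecreasing map that stretches $J_j$ linearly onto $[-1,1]$. Define the infinite concatenation
$\tau\:S\Pi_k\to W_{k+1}$ by
\[\tau[(b_j),s]=\sigma[b_j,\ell_j(s)]\quad\text{for }s\in J_j,\]
and by $\tau=*$ for the remaining $s$. Let $\iota\:W_k\to\Pi_k$ be the inclusion. On $SB_{k,j}$ the map
$\tau\circ S\iota$ equals $[b,s]\mapsto\sigma[b,\ell_j(s)]$. Deforming each $\ell_j$ linearly to the
identity gives a homotopy from $\tau\circ S\iota$ to $\sigma$.

The maps $\iota$, $\tau$ and this homotopy are induced by compatible maps and homotopies of the finite
stages; in particular, they are continuous. So on both sides of \eqref{compare} we may replace the
wedges $W$ with the products $\Pi$, with structure maps $\iota\tau$. The tower $(\Pi_{k,i})_i$ consists
of fibrations, so for the products the comparison map is bijective for each $k$.
\end{proof}

The next lemma uses Milnor's decomposition into even and odd pieces \cite{Mi}.

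\begin{lemma}\label{onepoint}
If $Z$ is metrizable and $Z\but\{z\}$ is an ANR for some $z\in Z$, then $Z$ is good.
\end{lemma}

\begin{proof}
Let $u=1/d(-,z)$ on $Z\but\{z\}$. For $e=0,1$ let $O_e=\{z\}\cup u^{-1}\big(\R\but(2\Z+e)\big)$. Each
of $O_0$, $O_1$ and $O_0\cap O_1$ is a null-sequence of open subsets of $Z\but\{z\}$. So these spaces
are good by Lemma \ref{nullseq}. Hence so is the double mapping cylinder
\[\Delta=O_0\x0\ \cup\ (O_0\cap O_1)\x I\ \cup\ O_1\x1\ \subset\ Z\x I.\]
By map excision $\Delta/(z\x I)$ is also good.

Choose a map $\chi\:\R\to I$ equal to $1$ on the even integers and to $0$ on the odd ones. The vertical
linear homotopy deforms $\Delta/(z\x I)$ onto the union of the base point and the graph of $\chi u$.
This union is a copy of $Z$, so $Z$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainE}(a)]
The empty space is $\Sigma^{-1}\Sp^0$, so it is good. Otherwise choose a nonempty compact $L\subset Y$
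such that $Y\but L$ is an ANR, and embed $L$ in the Hilbert cube $I^\infty$. The metrizable spaces $Y/L$
and $I^\infty/L$ are good by Lemma \ref{onepoint}. By map excision, $I^\infty/L\simeq\Sigma L$ in $\SF$,
and $L\to Y\to Y/L$ is a distinguished triangle. So $L$ is good, and then so is $Y$.
\end{proof}

\subsection{Unstable strong shape}

The following variant of the harmonic archipelago of Bogley and Sieradski \cite{BS} proves
Theorem \ref{mainE}(b).

\begin{example}\label{archipelago}
Let $A\subset\R^d$ be a non-contractible acyclic compact polyhedron with $0\in A$. In the Hilbert sum
of countably many copies of $\R^d\x\R$, let $C_j$ be the cone
\[\big\{\big((1-t)a/j,\ t\big)\ \big|\ a\in A,\ t\in I\big\}\]
in the $j$th summand. Let $A_j$ be its base and $v_j$ its vertex, and put $Y=\bigcup C_j$. Then
$Y\but\{0\}$ is a disjoint union of ANRs, so $Y$ is a coronated ANR.

Let $R_{m,\eps}$ be the union of the parts $t\le\eps$ of the cones $C_j$ with $j\ge m$. It is closed
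and connected, and its diameter is small when $m$ is large and $\eps$ is small. Adding small connected
neighborhoods of $0$ in $C_1,\dots,C_{m-1}$ gives small connected neighborhoods of $0$ in $Y$. So $Y$ is
locally connected.

Any map from $Y$ to an ANR $P$ is null-homotopic on some $R_{m,\eps}$. By Borsuk's homotopy extension
theorem it factors, up to homotopy, through the quotient space $Y/R_{m,\eps}$. This is a CW wedge of
cones and copies of $SA$, so it is contractible. Thus every map $Y\to P$ is null-homotopic. The same
holds for the ANRs $\Map(\Sp^n,P)$. So every sphere in $\Map(Y,P)$ deforms into the retract $P$ of
constant maps, and $P\to\Map(Y,P)$ is a weak equivalence. Hence $Y$ has trivial strong shape.

Suppose that $Y$ has trivial fine shape. Fine shape determines compactly generated strong shape
\cite[Theorem 4.2]{M1}. So the inclusion of the compactum $\bigcup A_j$ in some compact $L\subset Y$ is
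trivial in strong shape. The vertices form an infinite closed discrete set, so $L$ misses some $v_j$.
But $Y\but\{v_j\}$ retracts onto $A_j$. Hence the polyhedron $A_j$ has trivial strong shape and is
contractible, which is a contradiction.
\end{example}

\end{document}
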